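# Simple Fusion Systems with a Generalized Pearl

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call an essential subgroup $E$ of a saturated fusion system $\mathcal F$ on a $p$-group $S$ a *generalized pearl* if $O^{p'}(\mathrm{Out}_{\mathcal F}(E))\cong \mathrm{SL}_2(p)$ moves just one chief factor of $E$, a natural module. Grazian's pearls are the examples of order at most $p^3$, and they force $S$ to have maximal class. We prove that, for $p>200$, a simple fusion system with a generalized pearl of any order lives on a group of maximal class, on a group with an abelian subgroup of index $p$, or on a Sylow subgroup of a linear group in characteristic other than $p$. Nothing is assumed about the order, rank or class of $S$, or about the other essential subgroups.

## 1. Introduction and main results

Let $p$ be an odd prime. It is not known which $p$-groups carry a simple saturated fusion system; see [AKO, III.7] and [AO]. Exotic examples are plentiful, but most are built in one way: a copy of $\mathrm{SL}_2(p)$ is attached to an essential subgroup in which it moves a single natural module. For large $p$, we show that a simple fusion system containing this configuration lives on one of three familiar kinds of $p$-group.

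### 1.1. Historical context

Grazian [Gr] introduced *pearls*, the essential subgroups which are elementary abelian of order $p^2$ or extraspecial of order $p^3$. They occur only in groups of maximal class, and Grazian and Parker [GP] described the saturated fusion systems on such groups. These include the examples of Ruiz and Viruel [RV] and Parker and Stroth [PS], and those of Clelland and Parker [CP] over the prime field.

Central products of a pearl with another group also occur as essential subgroups. They appear in the classification of simple fusion systems on groups with an abelian subgroup of index $p$, due to Oliver, Craven, Semeraro and Ruiz [Ol, COS, OR]. They also appear in alternating groups, classical groups and the exotic systems of Ruiz [Ru].

These works, like the more recent [GPSB] and [Ga], begin with a prescribed family of $p$-groups. They leave open what happens on large groups, a point raised in the introduction of [GP]. Henke and Salati [HS] begin instead with a local hypothesis, the existence of a large subgroup, and we too begin with a local hypothesis. Our model is Aschbacher's Classical Involution Theorem [As1] and its version for $2$-fusion systems [As2], from which we borrow the idea of a commuting family of fundamental subgroups.

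### 1.2. The main theorems

**Definition 1.1.** An $\mathcal F$-essential subgroup $E$ is a *generalized pearl* if $O^{p'}(\mathrm{Out}_{\mathcal F}(E))\cong\mathrm{SL}_2(p)$ and this group has exactly one non-central chief factor in $E$, which is the natural module.

**Theorem A.** *Let $p>200$ be a prime and let $\mathcal F$ be a simple saturated fusion system on a $p$-group $S$. If $\mathcal F$ has a generalized pearl, then one of the following holds.*

1. *$S$ has maximal class.*
2. *$S$ has an abelian subgroup of index $p$.*
3. *$S$ is isomorphic to a Sylow $p$-subgroup of a group between $\mathrm{PSL}_m(q)$ and $\mathrm{PGL}_m(q)$, where $m\ge 2p$ and $p\nmid q$. Moreover, $S$ has a self-centralizing abelian normal subgroup whose automizer has a normal subgroup of index prime to $p$ which, for some $d\geq 2p$, is either $\mathrm{Sym}(d)$ or a monomial group of degree $d$ involving $\mathrm{Alt}(d)$.*

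All three cases occur. The fusion systems in the first two are the subject of [GP] and [Ol, COS, OR]. So, away from the Sylow subgroups of linear groups, generalized pearls produce no simple systems beyond the ones studied there. In the third case we determine $S$, but we do not go on to identify $\mathcal F$. We use the classification of the finite simple groups. The constant $200$ comes from crude estimates in Lemma 2.1 and is unlikely to be sharp.

**Corollary B.** *Let $p>200$ and let $\mathcal F$ be a simple saturated fusion system on $S$. If some abelian essential subgroup has index $p$ in its normalizer, then $S$ has maximal class or an abelian subgroup of index $p$.*

### 1.3. An overview of the paper

Sections 2 and 3 contain group theory. In Section 4 we show that $\mathcal F$ is generated by normalizers of normal subgroups of $S$ together with groups built from blocks. The extremal choice made there is modelled on [GP, Section 11]. Section 5 grows a generalized pearl into a *fundamental subgroup* of maximal class, extending the use of normalizer towers in [Gr]. Section 6 studies the group $H$ generated by the fundamental subgroups and their tori, and Section 7 shows that $H$ is normal in all the generators that do not come from blocks. In Section 8, simplicity forces $C_S(H)=1$ and makes $H$ indecomposable, and we read off $S$.

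### 1.4. Non-standard notation

From now on $p>200$. Maps act on the right, and $\lambda$ is a fixed generator of $\mathbb F_p^\times$. A section of order $p$ has *weight* $i\in\mathbb Z/(p-1)$ for an automorphism $t$ if $t$ raises its elements to the power $\lambda^i$.

Let $\mathcal L$ be the linking locality of $\mathcal F$ on the centric subgroups [Ch2]. For centric $P$, put $G_P=N_{\mathcal L}(P)$. This is a finite group with $C_{G_P}(P)\le P$, and $N_S(P)$ is a Sylow subgroup when $P$ is fully normalized. An element of $G_P$ which normalizes a centric subgroup $R\le N_S(P)$ lies in $G_R$. The subgroup $P$ is radical when $P=O_p(G_P)$.

## 2. General group theoretical results

A *block* is a perfect group $L$ such that, with $V=O_p(L)$ and $q$ a power of $p$, we have $L/V\cong\mathrm{SL}_2(q)$ and $V/Z(L)$ is the natural module. We always write $Z=Z(L)$, take $U\in\mathrm{Syl}_p(L)$, put $Z_V=U'$, and let $h\in N_L(U)$ have order $q-1$. The following facts are standard.

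* $V$ has exponent $p$, and $[y,V]=Z$ for $y\in V\setminus Z$. Also $[U,h]=U$, and $h$ is irreducible on $V/Z_V$ and $Z_V/Z$.
* Distinct subnormal blocks commute. A $p$-subgroup $X$ normalized by a subnormal block $L$ satisfies $[X,L]\le V$.
* Let $u$ be a $p$-element which normalizes $L$ and $U$ and does not lie in $VC(L)$. If $u\in UC(L)$, we call $u$ *linear*; then $[V,u]Z=Z_V$ and $C_{V/Z}(u)=Z_V/Z$. Otherwise $u$ induces a field automorphism on $L/V$, is not quadratic on $V/Z$, and satisfies $|[V/Z,u]|>q$.

Besides the theorems of Hall–Higman, Baer–Suzuki and Gaschütz and Thompson's $A\times B$ lemma, we quote two results.

**(Q)** *Let $G$ act faithfully on an $\mathbb F_p$-module, with $O_p(G)=1$. Its quadratic elements generate a product of components of Lie type in characteristic $p$* (Thompson; see [Ti, Ch1]). *For $\mathrm{SL}_2(q)$ and $\mathrm{SU}_3(q)$, a non-trivial irreducible module with a quadratic element is natural* [PrS].

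**(P)** *Suppose $C_G(O_p(G))\le O_p(G)$, a Sylow $p$-subgroup $T$ lies in a unique maximal subgroup, and no non-trivial characteristic subgroup of $T$ is normal in $G$. Then $O^p(G)$ is a product of $T$-conjugate subnormal blocks* [BHS, Corollary 1.9].

**Lemma 2.1.** *Let $L$ be a component of $G$ acting non-trivially on a composition factor of an $\mathbb F_pG$-module $M$. Let $g$ be a $p$-element with $[L,g]\ne1$ and $\dim[M,g]<p$. Then $g$ induces an inner automorphism on $L$. If $L$ is not of Lie type in characteristic $p$, then $\dim[M_0,g]\ge3$ for every composition factor $M_0$ of $L\langle g\rangle$ on which $L$ is non-trivial, and either*

1. *$L/Z(L)\cong\mathrm{Alt}(d)$, $g$ acts as a $p$-cycle, and the non-trivial $L$-composition factors are natural modules; or*
2. *$|L|_p=p$, and the automizer of $\langle g\rangle$ in $\mathrm{Aut}(L)$ has order less than $p-1$.*

*Proof.* Extend scalars and replace $M$ by a composition factor of $\langle L,g\rangle$ on which $L$ is non-trivial. Note that $g^p$ acts trivially. Suppose $g$ moves $L$, or $L$ has characteristic $p$ and $g$ is outer, hence conjugate to a field automorphism. By the theorems of Clifford and Steinberg, $g$ cycles $p$ direct summands or $p$ tensor factors of dimension at least $2$. It then has two Jordan blocks of size $p$, which is impossible.

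The prime $p$ divides the order of no sporadic group. If $L/Z(L)\cong\mathrm{Alt}(d)$, a $p$-cycle is a product of $g^{-1}$ and a conjugate of $g$, and at most $d/(p-1)+2$ such cycles generate. So $\dim M\le6d$, and $M$ is natural by [Ja2, Wa]. This gives (1).

Let $L$ have untwisted rank $\ell$ over $\mathbb F_q$, with $q=r^f$ and $r\ne p$. (For Suzuki and Ree groups, $q^2$ is the field order.) At most $2\ell+3$ conjugates of $g$ generate a group containing $L$ [GS], and $\dim M\ge(q^\ell-1)/2$ [LS]. Hence
$$q^\ell\le(4\ell+6)\dim[M,g]+1\le(4\ell+6)p.$$
So $p$ divides the order of neither $\mathrm{Out}(L)$ nor the Weyl group. A cyclotomic factor of $|L|$ of degree $e$ is less than $2q^e$. Thus $\dim[M,g]\le2$ would give $p<200$.

If $p^2$ divides $|L|$, then $p^2<4q^\ell$, so $10^4<q^\ell<4(4\ell+6)^2$. This has no solution. Finally, the automizer of $\langle g\rangle$ has order at most $4\ell$ among inner-diagonal automorphisms, and so at most $12f\ell\le12\log_2((4\ell+6)p)<p-1$ in all. ∎

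## 3. Maximal class $p$-groups and threads

**Definition 3.1.** Let $\epsilon\in\{0,1\}$ and $n\ge4-\epsilon$. A *thread of type $(\epsilon,n)$* on a $p$-group $N$ is an automorphism $t$ of order $p-1$ such that

* $K=[N,t]$ has maximal class and order $p^n$, and $Z(K)$ has weight $\epsilon$;
* $K$ contains an element $x$ of order $p$ and weight $-1$ with $|C_K(x)|=p^2$.

Put $K_i=\gamma_i(K)$ for $i\ge2$. If $n\ge4$, put $K_1=C_K(K_2/K_4)$ and $Q=Q_K=C_N(K_2/K_4)$. If $n=3$, let $K_1$ be the $t$-invariant maximal subgroup not containing $x$, and put $Q=N$. The facts below follow from coprime action and [GP, Lemmas 3.2–3.4]. As there, $K$ is *exceptional* if $n\geq4$ and $K_1$ does not centralize $K_{n-2}$.

**(T1)** For $i\ge1$, we have $[K_i,x]=K_{i+1}$, and $K_i/K_{i+1}$ has weight $\epsilon+n-1-i$. The weight $w$ of $K_1/K_2$ is non-zero. We have $N=KC_N(t)$, and $C_N(t)$ centralizes $K_i/K_j$ when $j-i<p$, since the weights there are distinct. If $n=3$, then $N=K\times C_N(t)$.

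**(T2)** If $n\ge4$, then $Q=K_1C_N(t)$ has index $p$ in $N$. It is the centralizer of $K_i/K_{i+2}$ for $1\le i\le n-3$, and for $i=n-2$ unless $K$ is exceptional. If $K$ is exceptional, then $w=-1$, and so $n=p-1$.

**(T3)** The group $B=[N,K]$ is $K_2$ or $K_1$, the latter only if $w=-1$. The class $x^N$ is $xB$.

**(T4)** If $M$ is a $K$-invariant elementary abelian section of $N$, then $[M,K]\cong K_i/K_j$ with $i\ge1$ and $j-i<p$. In particular $x$ has at most one non-trivial Jordan block on $M$.

In the next two lemmas, primes refer to a second thread $t'$ of the same type on $N$.

**Lemma 3.2.** *Either $K_2=K_2'$, or $t$ centralizes $K_2'$ and $K\cap K'$, $|K\cap K'|\le p$, and $K'\le Q$.*

*Proof.* Suppose $K_2\ne K_2'$ and put $I=K\cap K'\ge[K,K']$. If $n=3$, then $I=1$ and $K'\le Z(K)\times C_N(t)$, as required.

Let $n\ge4$, so that $I\le K_3$. Then $x'\in C_N(K/K_3)\le K_2C_N(t)$, so $x'$ centralizes $K_{n-2}$. If $|I|\ge p^2$, then $K_{n-2}=K'_{n-2}$, which $x'$ does not centralize. Hence $|I|\le p$. Now $K'\le C_N(K/Z(K))\le K_{n-2}C_N(t)$, and the derived group of the last group lies in $C_N(t)$. ∎

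**Lemma 3.3.** *Suppose $N\trianglelefteq G$, $C_G(N)\le N$ and $t\in G$. Let $\Gamma$ be generated by $N$ and all threads $t'\in G$ with $K_2'=K_2$. Then $\Gamma$ is subnormal in $G$.*

1. *If $n\ge4$, these threads are all congruent modulo $O_p(\Gamma)$.*
2. *If $n=3$, then $K'Z(N)=KZ(N)$ for each of them, and $\Gamma$ acts on $KZ(N)/Z(N)\cong K/K_2$ with kernel a $p$-group.*

*Proof.* Every thread of this type normalizes $K_2$ by Lemma 3.2. This gives subnormality.

(1) The groups $Q$ and $K_i$, $i\ge2$, depend only on $K_2$. So do
$$F_1=\{g\in Q:[g,Q]\le K_3,\ [g,N]\le K_2\},\qquad F_0=\{g\in Q:[g,N]\le K_3\}.$$
Commutation with $x$ shows that $F_1=K_1F_0$ and $|F_1:F_0|=p$. Each of the threads has weight $-1$ on $N/Q$ and weight $w$ on $F_1/F_0$, and centralizes $Q/F_1$ and $F_0/K_2$. So they act alike on all factors of $N\ge Q\ge F_1\ge F_0\ge K_2\ge K_3\ge\cdots$.

(2) Write $N=K\times C$. The normal subgroup $K'\cap C$ of $K'$ does not contain $Z(K')=K_2$, so it is trivial. Thus $K'$ centralizes $C$, and $K'Z(N)=KZ(N)$. All the threads centralize $N/KZ(N)$ and $Z(N)/K_2$, and the claim follows. ∎

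**Lemma 3.4.** *Let $t$ be an automorphism of order $p-1$ of a $p$-group $N$, which is a thread on a $t$-invariant subgroup $N_0$ of index $p$. In the notation for $N_0$, put $V=\langle x\rangle K_{n-2+\epsilon}$ and $E=VC_{N_0}(V)$. If $N_N(E)\le N_0$, then $t$ is a thread on $N$, with the same $x$ and $\epsilon$.*

*Proof.* We may assume that $N/N_0$ has weight $\sigma\ne0$. Then $N=N_0[N,t]$, and $K_2\trianglelefteq N$ by Lemma 3.2. Put $Z=V'$, $Z_V=K_{n-2+\epsilon}$, $U=\langle x\rangle K_{n-3+\epsilon}$ and $C=C_{N_0}(\langle x,t\rangle)$. By (T1), $C$ centralizes $U$, $E=VC$, $E/Z=C_{N_0/Z}(x)$ and $N_{N_0}(V)=UC$.

We claim that *if $g\in N$ and $[x,x^g]\in[B,x]$, then $g\in N_0$.* Put $x'=x^g$. As $K_2$ and $Q$ are normal in $N$, $x'$ acts uniserially on $B$. So $y\mapsto[y,x']$ maps $xB$ onto $[B,x]$. Since $xB=x^{N_0}$, we may multiply $g$ by an element of $N_0$ and assume $[x,x']=1$.

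Now $x\in E^g$, so $[E^g,x]\le E^g\cap B=Z_V$ and $E^g\le UC$. Also $x'\in E\setminus Z_VC$; for $n=3$ this uses Lemma 3.3(2). Therefore $E^g/Z\le C_{UC/Z}(x')\le E/Z$, and $g\in N_N(E)\le N_0$. This proves the claim, and shows that $C_N(x)\le N_0$.

Let $s\in N\setminus N_0$. By the claim, $[x,x^s]$ has normal closure $B$ in $N_0$. It also lies in $B^s$, so $B\trianglelefteq N$. Let $M$ be the submodule of $\Omega_1(Z(N_0/B))$ generated by $xB$ under $s$. It has dimension at least $2$ and successive weights $-1,\sigma-1,2\sigma-1,\dots$.

The only non-zero weights on $N_0/B$ are $-1$ and, if $B=K_2$, the weight $w$. As $2\sigma-1$ is odd, $\dim M\ge3$ would force $\sigma=1$, $\dim M=3$, $B=K_2$ and socle $K_1/K_2$. The commutator form $M\times M\to B/[B,x]$ is non-zero and $s$-invariant, so its radical would be this socle. This contradicts $[K_1,x]=K_2$. Hence $\dim M=2$.

Let $X\trianglelefteq N$ be the preimage of $M$. Then $|C_X(x)|=p^2$, and comparing weights gives $K\le X\le[N,t]$. So $t$ centralizes $N_0/X$, and $|[N,t]:X|=p$. Thus $x$ has centralizer of order $p^2$ in $[N,t]$, which therefore has maximal class. ∎

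**Lemma 3.5.** *Let $\Pi$ be generated by a set of maximal class groups of order $p^n$. Suppose they normalize each other and meet pairwise in groups of order at most $p$, trivially if $n=3$. If a $p$-element $g$ permutes the set non-trivially, then $|[\Pi,g,g,g]|>p^{2n}$.*

*Proof.* Factor out the second centres, or the centres if $n=3$. Then $\Pi$ becomes a direct product of groups of order at least $p^{n-2}$. An orbit of $g$ of length at least $p$ contributes at least $p^{(n-2)(p-3)}$. ∎

## 4. Blocks in saturated fusion systems

**Lemma 4.1.** *Let $P$ be centric and radical, and let $L$ be a subnormal block of $G_P$ with $U\le S$. Put $E=VC_S(V)$.*

1. *$E=VC$ with $C=C_E(L)$, and $L$ is subnormal in $N_{G_E}(Z)$.*
2. *$N_S(E)=N_S(V)$, and this group normalizes $L$.*
3. *If $X\le S$ is normalized by $E$ and $X\not\le E$, then $N_X(V)\not\le E$.*

*Proof.* (1) Put $E_0=P$ and $E_{i+1}=N_E(E_i)$. Suppose $L\le G_{E_i}$ and $[E_i,L]=V$. In $G'=N_{G_{E_i}}(V)$, the normal subgroups $C_{G'}(E_i/V)\ge L$ and $VC_{G'}(V)\ge E_{i+1}$ meet in a $p$-group $O$. So $L$ normalizes the $p$-group $E^+=E_{i+1}O$. As $L$ is subnormal in $G_P$, it centralizes $N_{E^+}(P)/V$. By the $A\times B$ lemma it centralizes $E^+/V$. Induction gives $[E,L]=V$, and so $E=VC$.

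The preimage $E^0$ of $Z(E/Z)$ centralizes $P/\Phi(P)$, so $E^0\le P$. Every conjugate of $L$ in $N_{G_E}(Z)$ centralizes $E/E^0$ and hence lies in $G_P$. Subnormality follows.

(2) Let $s\in N_S(E)\cap N_S(Z)$. If $L^s\neq L$, then $U^s\le C_S(V)\le E$, which is absurd. So $s$ normalizes $L$. If $N_S(E)>N_S(V)$, choose $s\in N_S(E)\setminus N_S(V)$ normalizing $N_S(V)$. Then $U^s\le N_S(V)$ and $U^s\not\le E$, so there is $y\in[V,U^s]\setminus Z$. As $y\in V\cap V^s$, we get $Z=[y,V]\le Z^s$. So $s$ normalizes $Z$, a contradiction.

Part (3) follows from (2). ∎

**Proposition 4.2.** *Let $\mathcal G$ be a proper subsystem of $\mathcal F$ on $S$. There are a fully normalized centric radical subgroup $P$ and a group $G$ with $S_P:=N_S(P)\le G\le G_P$ and $O_p(G)=P$, such that $G$ is minimal over $S_P$ subject to $\mathcal F_{S_P}(G)\not\subseteq\mathcal G$. They can be chosen so that the following hold.*

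1. *If $G/P$ has a component of Lie type in characteristic $p$, then $O^p(G/P)$ is a product of $S_P$-conjugate components of rank one.*
2. *If $S_P<S$, then $G$ has* block type*: $O^p(G)$ is a product of $S_P$-conjugate subnormal blocks.*
3. *If $G$ has block type, its blocks are subnormal in $G_P$.*

*Proof.* By Alperin's fusion theorem there is a fully normalized centric $P$ with $\mathcal F_{S_P}(G_P)\not\subseteq\mathcal G$. Choose $|S_P|$ maximal, then $|P|$ maximal, then $G$ minimal. If $S_P<S$, the same theorem shows that every morphism defined on $S_P$ lies in $\mathcal G$.

Let $X\trianglelefteq G$ be a $p$-group with $C_{S_P}(X)\le X$, and $X\le P$ or $X\geq P$. Conjugate $X$ to a fully normalized subgroup by a morphism defined on $N_S(X)$. This keeps $P$ fully normalized, so $C_S(X)\le X$ and $X$ is centric. Our choice gives $N_S(X)=S_P$ and $|X|\le|P|$. In particular $P=O_p(G)$, and $P$ is radical.

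If $G=NG_1$ with $N\trianglelefteq G$ and $S_P\le G_1$, then the fusion of $G$ is generated by that of $NS_P$ and $G_1$. With the Frattini argument, minimality gives:

$(*)$ *if $N\trianglelefteq G$, then either $O^p(G)\le N$, or $N\cap S_P\le P$ and $N$ lies in every maximal subgroup containing $S_P$.*

Suppose $N_0\trianglelefteq G$, $N_0\cap S_P=P$, and $G/N_0$ has a component of Lie type in characteristic $p$. By $(*)$, $O^p(G/N_0)$ is the product of its $S_P$-conjugates. Each $S_P$-orbit of types in the building has one node in each component. If a subgroup of $S_P$ fixes two chambers, repeated projection onto residues joins them by a chain of fixed chambers, with consecutive ones in a residue whose type is such an orbit. So fusion is generated by the corresponding parabolic subgroups, and the rank is one. By $(*)$, $S_P$ then lies in a unique maximal subgroup. This proves (1).

Let $S_P<S$, and let $X$ be the largest characteristic subgroup of $S_P$ which is normal in $G$. As $N_S(X)>S_P$, we have $C_{S_P}(X)\not\le X$. If $C_{S_P}(X)\le P$, then it is normal in $G$, against the choice of $X$. So $O^p(G)$ centralizes $X$, by $(*)$.

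In $\tilde G=G/X$, the group $\tilde P$ is self-centralizing and no non-trivial characteristic subgroup of $\tilde S_P$ is normal. Let $N_0$ be the centralizer of $\langle\Omega_1(Z(\tilde S_P))^G\rangle$. Then $N_0\cap S_P=P$, $O_p(G/N_0)=1$ and $J(\tilde S_P)\not\le\tilde P$. Thompson replacement gives quadratic elements in $G/N_0$. By (Q) and the last paragraph but one, (P) applies to $\tilde G$. Since $O^p(G)$ centralizes $X$, the blocks lift to blocks. This proves (2).

For (3), $U$ is quadratic on $P/\Phi(P)$. By (Q), $LP/P$ lies in the product $F$ of the characteristic $p$ components of $G_P/P$. Now $F\cap G/P$ contains a Sylow subgroup of $F$ and has trivial $p$-core. By Tits' lemma it equals $F$. So $LP/P$ is a component of $G_P/P$. ∎

**Lemma 4.3.** *If $\mathcal F$ is simple and $Y\ne1$ is strongly closed, then $C_{\mathcal F}(Y)$ is the fusion system of a $p$-group.*

*Proof.* Let $\mathcal C=O^p(C_{\mathcal F}(Y))$, a normal subsystem of $N_{\mathcal F}(Y)$ on a group $Y_0$. Let $R\not\ge Y$ be essential, chosen in its class so that $D=Y\cap R$ is also fully normalized. Put $\Lambda=\langle N_Y(R)^{G_R}\rangle$, so that $[R,\Lambda]\le D$. By Alperin's theorem and the Frattini argument, $N_{\mathcal F}(Y)$ and the groups $O^p(\Lambda)$ generate $\mathcal F$.

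Modulo $R$, the normal subgroups $C_{G_R}(D)$ and $\Lambda$ commute. As $G_R/R$ has a strongly $p$-embedded subgroup, the first has $p'$-order modulo $R$. So $C_S(D)\le R$. A $p'$-element $\alpha\in\Lambda$ satisfies $[C_S(D),\alpha]\le Z(D)$, and so centralizes $C_S(D)'$. It normalizes $F=\mathfrak{foc}(C_{\mathcal F}(D))\ge Y_0$, and $F\cap Z(D)\le C_S(D)'$ by transfer [AKO, I.8]. Hence $[F,\alpha]=[F,\alpha,\alpha]=1$.

So every morphism defined on a subgroup of $Y_0$ lies in $N_{\mathcal F}(Y)$, and $\mathcal C$ is weakly normal in $\mathcal F$. By [Cr], $Y_0$ is $1$ or $S$. If $Y_0=S$, then $Y$ is abelian and strongly closed, hence normal in $\mathcal F$. This is impossible unless $|S|=p$, when the lemma is clear. ∎

## 5. Fundamental subgroups

Call $K\le S$ *fundamental of type $(\epsilon,n)$* if $N=N_S(K_2)$ is centric and some $t\in G_N$ of order $p-1$ is a thread of this type with $[N,t]=K$. Then $N=N_S(K)$. Let $H(K)$ be the subgroup of $G_N$ generated by all such $t$.

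**Proposition 5.1.** *Let $P$ be centric and radical, and let $L$ be a subnormal block of $G_P$ with $q=p$. Then there is a fundamental subgroup containing a conjugate of $V$. It has $\epsilon=1$ if $V$ is abelian, and $\epsilon=0$ otherwise.*

*Proof.* Choose a conjugate of $(P,L)$ with $U\le S$ and $|N_S(V)|$ maximal. Let $t\in N_L(U)$ have order $p-1$ and weight $-1$ on $V/Z_V$. By Lemma 4.1, $t$ is a thread on $N_S(V)=UC_{N_S(V)}(L)$ with commutator $U$.

Over all such conjugates, choose $N\ge N_S(V)$ of maximal order with $t\in G_N$. We may take $N$ fully normalized. By Lemmas 4.1(2) and 3.4, $t$ is a thread on $N$. Put $N^+=N_S(N)\cap N_S(K_2)$, and let $\Gamma\le G_N$ be as in Lemma 3.3. Subnormality gives $O_p(\Gamma)\le N^+$.

We show that $t$ normalizes $N^+$. For $n\ge4$ this is Lemma 3.3(1). For $n=3$ it follows from Lemma 3.3(2), unless $\Gamma$ induces a group containing $\mathrm{SL}_2(p)$ on $K/K_2$. In that case some $p$-element $s\in\Gamma$ normalizes $VZ(N)$ and is non-trivial on $K/K_2$. It normalizes $E=VC_N(K)$ and $N=UE$, and so normalizes $L$ by Lemma 4.1(1). Hence it induces an inner automorphism on $U=K$, a contradiction.

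By maximality $N^+=N$, and so $N=N_S(K_2)$. ∎

**Hypothesis.** *From now on $\mathcal F$ has a generalized pearl. If some centric radical $P$ has a subnormal block in $G_P$ with $q=p$ and $V$ abelian, put $\epsilon=1$. Otherwise put $\epsilon=0$. Fix $n$ so that the set $\Omega$ of fundamental subgroups of type $(\epsilon,n)$ is non-empty.*

**Proposition 5.2.**

1. *Let $R\trianglelefteq S$ be centric, let $K\in\Omega$ lie in $R$, and let $g\in G_R$. Then $K^g\in\Omega$ and $H(K)^g=H(K^g)$. If $n=3$, then $N_{G_R}(K)$ acts monomially on $K/K_2$.*
2. *$K$ is a normal Sylow subgroup of $H(K)$, and $[H(K),H(K')]=1$ for distinct $K,K'\in\Omega$.*

*Proof.* We first show that the members of $\Omega$ normalize each other. Suppose $K,K'\le S_1\le S$, the $S_1$-conjugates of $K$ normalize each other, and so do those of $K'$. By Lemma 3.2, Lemma 3.5 applies to $\Pi=\langle K^{S_1}\rangle$. For $g\in K'$ we have $[\Pi,g,g]\le K'$, so $g$ normalizes $K$. Applying this along the normalizer tower of $N_S(K)$ shows that the $S$-conjugates of $K$ normalize each other. Now apply it with $S_1=S$.

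(1) We may assume $R=O_p(G_R)$. The same argument shows that the $G_R$-conjugates of $K$ normalize each other. Let $R^0$ be the intersection of their normalizers in $R$. Then $C_S(R^0)$ stabilizes $R\ge R^0\ge1$, so $R^0$ is centric. The group $G=G_{R^0}$ contains $G_R$ and $H(K)$. Let $\Gamma\le G$ be as in Lemma 3.3. It is subnormal, so $S\cap\Gamma\le N_S(K_2)=N$ is a Sylow subgroup of $\Gamma$.

If $n\ge4$, then $\Gamma=O_p(\Gamma)\langle t\rangle$ normalizes $K$. If $n=3$, then $N$ centralizes $K/K_2$, so $\Gamma=O_p(\Gamma)\Theta$ for a $p'$-group $\Theta\ni t$. Here $K=[KZ(R^0),\Theta]$, so again $\Gamma$ normalizes $K$. In both cases every thread generating $\Gamma$ has commutator $K$, and $N_G(K_2)=N_G(K)$.

Every $p$-element of $N_G(K)$ centralizes $t$ modulo $O_p(\Gamma)$. For $n\ge4$ this is Lemma 3.3(1). For $n=3$ it holds because an element of order $p$ in $\mathrm{GL}_2(p)$ normalizes no non-scalar $p'$-group. In that case $N_G(K)$ induces on $K/K_2$ a $p'$-group containing $t$, and this is monomial by Dickson's theorem.

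The $p$-group $N_S(K_2^g)^{g^{-1}}$ lies in $N_G(K)$ and contains $O_p(\Gamma)$. So $t$ normalizes it, with commutator $K$. This proves (1).

(2) Take $R=\bigcap_{K\in\Omega}N_S(K)$ in the argument above. It shows that $H(K)$ has normal Sylow subgroup $K$, and that distinct members of $\Omega$ have $K_2\ne K_2'$. By Lemma 3.2, a thread $t'$ for $K'$ centralizes $K_2$. So it normalizes $K$ and $H(K)$. Now $[K,t']\le K\cap K'$ is centralized by $t'$, so $[K,t']=1$. As $C_{H(K)}(K)\le K$, the element $t'$ centralizes $H(K)$. ∎

**Lemma 5.3.** *Let $K\in\Omega$ normalize $R\le S$. If $R\not\le N_S(K)$, then $\mathrm{Aut}_K(R)\le O_p(\mathrm{Aut}(R))$.*

*Proof.* Put $\Pi=\langle K^R\rangle$. Let $F$ be generated by all $\mathrm{Aut}(R)$-conjugates $f$ of the elements $d=k^{-1}k^r$, where $k\in K$ and $r\in R\setminus N_S(K)$. Then $[R,K]\le F$. Commutators of two such elements, involving three different conjugates of $K$, show that $K_2\le R'$. It suffices to prove $[f,K]\le R'$.

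Since $[R,d,d]\le KK^r$, we have $|[\Pi,f,f,f]|\le|[R,f,f]|\le p^{2n}$. By Lemma 3.5, $F$ normalizes every $R$-conjugate of $K$. So $[F,d]\le KK^r$, and $|[F,f]|\le p^{2n}$.

The $R$-conjugates of $K$ act alike on $R/R'$. So we are done if $[f,K^r]\le K_2^r$ for some $r\in R$. Otherwise $n\ge4$. Commutating $[d,f]$ with elements of $F$ that involve a third conjugate shows that $[F,f]$ contains every $K_2^r$. Then $|[F,f]|\ge p^{p(n-3)}>p^{2n}$, a contradiction. ∎

**Lemma 5.4.** *In the situation of Lemma 4.1, $V$ normalizes every member of $\Omega$.*

*Proof.* Suppose $V$ moves $K$. Then it moves every member of $\Lambda=K^{N_S(V)}$. Let $X^0\le X\le X^1$ be the normal closures under $N_S(V)$ of $K_{n-1+\epsilon}$, $K_{n-2+\epsilon}$ and $K_{n-3+\epsilon}$. They are elementary abelian. Both $X/X^0$ and $X^1/X$ are permutation modules on $\Lambda$, by Proposition 5.2(2). So $X\not\le E$. Lemma 4.1(3) provides an element of $X$ which is quadratic on $V$, hence linear. Thus $Z_V\le X$.

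For $v\in V\setminus Z_V$, the group $\{u\in X:[u,v]\in Z\}$ is $E$-invariant and contains no linear element. So it lies in $E$. Suppose $v$ normalizes $K$, and let $X_O$ be the part of $X$ belonging to the $V$-orbit $O$ of $K$. Then $v$ centralizes the centres of the members of $O$. So their product lies in $E$, and has order at most $p$ modulo $Z$. This product contains $[X_O,v]$, whence $|X_O:X_O\cap E|\le p$ and $[X_O,V,V,V]=1$. This is absurd. Therefore $\bar V=V/Z_V$ is semiregular on $\Lambda$.

Let $\sigma\in\mathbb F_p\bar V$ be the norm element and $I$ the second socle of $\mathbb F_p\bar V$. The $E$-invariant group $X^1I$ satisfies $[X^1I,V]=X^1\sigma\not\le X$, so it is not contained in $E$. Lemma 4.1(3) gives $Z_V\le(X^1\sigma)Z$. So $V$ centralizes $Z_V$, and $Z=1$. As $X^1/X$ is free, $Z_V\le X^1\sigma\cap X=X\sigma$.

Write $V=V_1\times Z_V$. For $k$ in a member of $\Lambda$, put $\Delta k=\prod_{v\in V_1}k^v$. If $X^0\not\le E$, then $Z_V\le X^0$. If $X^0\le E$, then $X^0\sigma=1$. Either way $Z_V$ centralizes $\Delta k$, and so $\Delta k\in E$. Hence $Z_V\le X\sigma\le E'\le C$, a contradiction. ∎

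## 6. The group generated by the threads

Put $Q_0=\bigcap_{K\in\Omega}Q_K$. Call a centric subgroup $R\trianglelefteq S$ *admissible* if $K\cap Q_K\le R\le Q_K$ for all $K\in\Omega$. The group $Q_0$ is admissible, and $H(K)\le G_R$ for every admissible $R$.

**Proposition 6.1.** *Let $R$ be admissible, and let $H$ be the normal closure in $G=G_R$ of the groups $H(K)$. Then $H=H_1\cdots H_m$, where the $H_i$ commute and are permuted by $G$. Each $H(K)$ lies in one $H_i$, and its $H_i$-conjugates generate $H_i$.*

*Put $T_i=S\cap H_i$ and $A_i=T_i\cap Q_0$. Then $[Q_0,H_i]\le A_i$. Either $H_i=H(K)$, or $n\ge4$, $A_i=O_p(H_i)$ and $W=H_i/A_i=J\langle t\rangle$. Here $J=\langle x^W\rangle$, and one of the following holds.*

* (a) *$J\cong\mathrm{SL}_2(p)$ or $\mathrm{PSL}_2(p)$.*
* (b) *$J\cong\mathrm{Alt}(d)$, $x$ is a $p$-cycle, and the non-trivial composition factors of $J$ on $A_i$ are natural.*
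* (c) *$J$ acts faithfully on a chief factor which is a sum of $d$ distinct $1$-dimensional modules for an abelian $p'$-group $D=[D,J]\trianglelefteq W$. The group $W$ permutes them $2$-transitively, $x$ is a $p$-cycle, and $J$ induces $\mathrm{Alt}(d)$ if $d\ge2p$.*

*Proof.* Put $R^+=O_p(G)$ and $\bar G=G/R^+$. By Proposition 5.2, each $K\le R^+$ gives a factor $H_i=H(K)$.

Let $K\not\le R^+$, so that $n\ge4$. Lemma 5.3 gives $R^+\le N$, and $R^+\le Q$ because $[R^+,t]\le K_1$. So $\bar K=\langle\bar x\rangle$, and the $S$-conjugates of $\bar x$ are independent. Also $C_{\bar S}(\bar x)=\bar N=\langle\bar x\rangle\times\bar Q$, and $\bar t$ centralizes $\bar Q$.

*Suppose $\bar x$ does not centralize a component $J$.* By (T4) and Lemma 2.1, it acts on $J$ as an element $y\in\bar S\cap J$. Then $y\in\bar N$, so $[y,\bar t]\in\langle\bar x\rangle$. If $\bar t$ moved $J$, then $\bar x$ would lie in two components interchanged by $\bar t$, forcing $\lambda=-1$. So $\bar t$ normalizes $J$, and $\bar x=y$. By Lemma 2.1, either (b) holds or $J$ has characteristic $p$.

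In the second case $\bar S\cap J$ is generated by unipotent radicals of maximal parabolic subgroups. These have class at most $6$, so cannot permute the conjugates of $\bar x$. Thus $\bar x$ is central in $\bar S\cap J$ and lies outside its Frattini subgroup. So $J$ has type $\mathrm{PSL}_2(q)$. As $\bar t$ centralizes a hyperplane of $\bar S\cap J$ and acts on it with order $p-1$, we have $q=p$.

*Suppose $\bar x$ centralizes every component.* Put $J_0=\langle\bar x^G\rangle$, so that $[F(J_0),\bar x]\ne1$. Consider the faithful module $R^+/\Phi(R^+)$ over $\overline{\mathbb F}_p$. By (T4) and the Hall–Higman theorem, $[F(J_0),\bar x]$ is non-trivial on exactly one $J_0$-composition factor $M$. Decomposing under $F(J_0)$ shows that $M$ is a direct summand defined over $\mathbb F_p$, and $\bar x$ centralizes its complement. Hence $J_0$ is the direct product of the conjugates of a group $J$ which is faithful and irreducible on $M$.

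If all characteristic abelian subgroups of $J$ were central, some $[O_r(J),\bar x]$ would be extraspecial, of order $r^{1+2a}$ say. The Frobenius group $\langle\bar x,\bar t\rangle$ would act faithfully on its Frattini quotient, so $2a\ge p-1$. The Hall–Higman theorem would then give $\bar x$ several non-trivial Jordan blocks. So $J$ has a non-central characteristic abelian subgroup $D$, and we may take $D=[D,J]$.

By (T4), the weight spaces of $D$ are lines and $\bar x$ permutes them as a $p$-cycle. A transitive group generated by $p$-cycles is primitive. Jordan's theorems now give the assertions on the permutation action in (c). The lines are defined over $\mathbb F_p$, since the Frobenius map centralizes a $2$-transitive group.

*The factors.* In all cases the conjugates of $\langle\bar x\rangle$ in $\bar S$ commute, and the normalizer of their product permutes them transitively. By Proposition 5.2(1), each is the image of a member of $\Omega$. From the descriptions above, the image of any $K'\in\Omega$ either lies in $J$ or centralizes $J$. So the groups $J$ attached to two members of $\Omega$ coincide or commute.

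Let $J'\ne J$ be a second such group. Its preimage normalizes $KR^+$, on which $t$ is a thread, and maps $K$ to subgroups not contained in $Q$. By Lemmas 3.2 and 3.3(1), $[J',\bar t]$ is a $p$-group. It is normal in $J'$, so it is trivial.

Let $H_i$ be $O^p$ of the preimage of $J\langle\bar t\rangle$. It is generated by the conjugates of $H(K)$. Any other $H_j$ of this kind normalizes $KR^+\langle t\rangle$, and hence $O^p(KR^+\langle t\rangle)=H(K)$. As $H_j$ is generated by $H_j$-conjugates of some $H(K')$, it centralizes $H(K)$. It follows that $[H_i,H_j]=1$.

Finally, $Q_0$ centralizes $\bar x$ and $\bar t$ for every $K$. In each of (a)–(c), a $p$-element with this property centralizes $J$. The statements about $A_i$ follow. ∎

**Proposition 6.2.** *Let $H(K)\le H_i$.*

1. *Either $A_i\le K=T_i$, or $A_i=[A_i,J]$ is abelian and $Q_0$ acts on it by power maps.*
2. *In case* (b) *with $d\ge2p$, we have $W\cong\mathrm{Sym}(d)$ and $\epsilon=0$, and $A_i$ is a quotient of the root lattice $\Lambda$ of type $A_{d-1}$ over $\mathbb Z_p$.*
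3. *$Z(H_i)$ is cyclic, and is trivial if $\epsilon=1$.*

*Proof.* (1) Write $A=A_i$ and $\bar A=A/\Phi(A)$, and assume $A\not\le K$. The Schur multiplier of $W$ has order prime to $p$, so $A=[A,H_i]$. Thus the conjugates of $K_1$ generate $A$. Every non-zero direct summand of $\bar A$ meets the uniserial $\langle x\rangle$-module $\bar K_1$, so $\bar A$ is indecomposable. When $|W|_p=p$, the Green correspondence gives:

$(\dagger)$ *if $x$ has a Jordan block of size $1$ on $\bar A$, then all its blocks have size $1$ or $p$.*

*We show that $A=[A,J]$.* In case (c), indecomposability gives $\bar A=[\bar A,D]$, and (T4) shows that this is the chief factor described there. In case (b) with $d\ge2p$, threads $t,t'$ for two different members of $\Omega$ act alike on $A/[A,J]$. As $t'$ centralizes $[A,t]$, both act trivially.

In the remaining cases $|W|_p=p$. Suppose $\bar A$ has a $1$-dimensional quotient $\chi$ centralized by $J$. Then $\bar K_1$ maps onto $\chi$. So $\bar A=\bar K_1\oplus\bar C$, where $x$ and $t$ centralize $\bar C\ne0$. By $(\dagger)$, $\bar K_1$ is free over $\langle x\rangle$. Hence $\bar A\to\chi$ factors through a projective $W$-module, and $\bar A$ is the projective cover of $\chi$. This contradicts $\bar C\ne0$.

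*We show that $A$ is abelian.* Otherwise there is a chief factor $M$ at the top of $A'$. It is a quotient of $\Lambda^2\bar A$, and $[K_1,A]$ has non-trivial image in it.

In case (b), $\bar A$ has just one non-trivial composition factor, by (T4). So it is a quotient of the Specht module $S^{(d-1,1)}$. The exterior square $S^{(d-2,1,1)}$ has a simple head which is neither trivial nor natural [Ja1]. This is a contradiction.

In case (c), let $\chi_i$, $i\in\mathbb F_p$, be the characters of $D$ moved by $x$, labelled so that $x$ adds $1$ and $t$ fixes $\chi_0$. By $2$-transitivity every $\chi_i\chi_j$ with $i\ne j$ occurs in $M$, and none is fixed by $x$. By (T4) they form one $\langle x\rangle$-orbit. The involution in $\langle t\rangle$ fixes just one member of that orbit, so $\chi_i\chi_j$ depends only on $i+j$. Then $\chi_{i+1}\chi_i^{-1}$ is independent of $i$. It has order dividing $p$, so it is trivial, a contradiction.

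In case (a), suppose first that $1\ne\zeta\in C_W(J)$. Then $\zeta$ acts on $\bar A$ as a scalar, also denoted $\zeta$, and on $M$ as $\zeta^2$. A lift of $p'$-order normalizes $K$ and centralizes $K/K_1$. It acts as $\zeta$ on each $K_j/K_{j+1}$, $j\geq1$, except possibly on $Z(K)$ when $K$ is exceptional. So $K$ is exceptional and $M$ meets $K$ in $Z(K)$. By [GP, Lemma 3.11], $K_1$ is extraspecial.

The centre of $J$ is trivial on $\Lambda^2\bar A$ and $\dim[M,x]\le1$, so $\dim M=1$. The resulting alternating form on $\bar A$ is non-degenerate on $\bar K_1$, which has dimension $p-3$. Its orthogonal complement is non-zero and centralized by $x$, contrary to $(\dagger)$.

So $W\cong\mathrm{PGL}_2(p)$. The irreducible modules are uniserial for $x$, with weights $a+\delta,\dots,-a+\delta$, where $0\le 2a\le p-1$ and $\delta\in\{0,(p-1)/2\}$. The highest chief factor of $A$ not covered by $K_1$ has top weight $0$. So it is trivial or is the Steinberg module $\mathrm{St}$, and it does not lie in the Frattini subgroup of the corresponding quotient of $A$. A trivial factor would split off by Gaschütz's theorem, contrary to $H_i=O^p(H_i)$. As $\mathrm{St}$ is projective, $\bar A\cong\mathrm{St}$.

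Now all chief factors of $A/A'$ are Steinberg, and the last ends in weight $0$. So the top factor of $K_1\cap A'$ has weight $-1$. Hence $M$ is $\mathrm{St}$, or has dimension $p-2$ and no weight $0$. The exterior square of the permutation module on $p+1$ points is $\Lambda^2\mathrm{St}\oplus\mathrm{St}$. It is induced from the character of $N_W(\langle t\rangle)$ with kernel $\langle t\rangle$, which occurs once in $\mathrm{St}$. So neither module is a quotient of $\Lambda^2\mathrm{St}$, a contradiction.

*Power maps.* An element $g\in Q_0$ acts on $A$ as a $W$-endomorphism. On the cyclic $\mathbb Z_p\langle x\rangle$-module $K_1$ it acts as a $t$-invariant element $\alpha+\beta\sum x^j$. So $\phi=g-\alpha$ kills $K_2$. If $B=K_2$, then $\phi$ kills $[A,x]$, and hence $[A,J]=A$. If $B=K_1$, then $\phi$ maps $K_1/K_2$, of weight $-1$, into $Z(K)$, of weight $\epsilon$. Again $\phi=0$.

(2) The thread $t$ centralizes a second member of $\Omega$, and $[A,t]\le K_1$. So $t$ acts as a $(p-1)$-cycle on each natural chief factor and trivially on the others. Hence $W\cong\mathrm{Sym}(d)$, and $Z(K)$ has weight $0$.

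The group $[A,(1\,2)]$ is a direct summand of $A$ with image of order $p$ in $\bar A$. So it is cyclic, generated by $a_{12}$ say, and it is centralized by $\mathrm{Sym}(d-2)$. The sign character of $\mathrm{Sym}(3)$ does not occur in $A$, so the conjugates satisfy $a_{ij}+a_{jk}+a_{ki}=0$. They generate $A$, which is therefore a quotient of $\Lambda$.

(3) By transfer, $Z(H_i)\le T_i'$. If $H_i$ contains just one member $K$ of $\Omega$, then $T_i'\le K$ by (1), and $Z(H_i)\le Z(K)$. In case (c), $Z(H_i)=1$. In the situation of (2), let $p^k$ be the order of $a_{12}$. Then $C_A(W)$ is an image of a subgroup of the cyclic group $p^k\Lambda^*/p^k\Lambda$. ∎

From now on $H$, $H_i$, $T_i$ and $A_i$ refer to $R=Q_0$. Put $T=\prod T_i$, $A=\prod A_i$ and $Y=C_S(H)$.

**Corollary 6.3.**

1. *If $R\ge A$ is admissible, then $H\trianglelefteq G_R$, and $G_R$ permutes the $H_i$.*
2. *$T\cap Q_0'\le\Phi(T)$.*
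3. *$C_S(T_i)=Z(T_i)C_S(H_i)$ and $C_S(T)=Z(T)Y$.*

*Proof.* (1) By Proposition 6.1, the group defined by $R$ normalizes $Q_0$, so it lies in $H$. Conversely $[R,H]\le A\le R$, so $H\le G_R$. The two groups and their factors therefore coincide.

(2) By Proposition 6.2, $A^\flat=[A,Q_0]\Phi(A)\le\Phi(T)$. Modulo $A^\flat$, the three subgroup lemma gives $[Q_0',H]=1$. As $H=O^p(H)$, transfer gives $T\cap Q_0'\le T'A^\flat$.

(3) An element centralizing $T_i$ acts on $H_i$ by a cocycle with values in $Z(O_p(H_i))$. This cocycle vanishes on a Sylow subgroup, so it is a coboundary. ∎

## 7. Locating the fundamental subgroups

**Lemma 7.1.** *Let $P\trianglelefteq S$ be centric, and let $S\le G\le G_P$ with $O_p(G)=P$. Let $\bar L$ be a component of $G/P$ of rank one in characteristic $p$, and let $L$ be $O^p$ of its preimage. If $K\in\Omega$ does not centralize $\bar L$, then either $L$ is a block, or $n\ge4$ and $K_1\le C_S(\bar L)\le Q_K$.*

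*Proof.* By Lemmas 5.3 and 2.1, every member of $\Omega$ induces inner automorphisms on each $S$-conjugate of $\bar L$. The elements of $S$ with this property form a normal subgroup, which is normalized by $N_L(S\cap L)$. By Proposition 5.2(1), $N_L(S\cap L)$ permutes the set $\Omega^*$ of members of $\Omega$ not centralizing $\bar L$.

Put $R=C_S(\bar L)$ and $S^*=R(S\cap L)$, and let $\pi$ be the projection of $S^*$ onto the Sylow subgroup $\bar U$ of $\bar L$. By Lemma 5.3, $R$ normalizes each member of $\Omega^*$. Let $M$ range over the non-central chief factors of $LR$ in $R$. Put $C=S^*\cap C_N(t)$, which contains the other members of $\Omega$. By (T1) and (T4), $C$ centralizes $[M,K]$.

*We show that $|\bar U|=p$.* If $\pi(K)\cap\pi(C)\ne1$, some element of $K$ is quadratic on $M$, so $M$ is natural by (Q). As $x$ is uniserial on $[M,K]$, the module is defined over $\mathbb F_p$, and $\bar L\cong\mathrm{SL}_2(p)$.

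Otherwise we may assume that the groups $\pi(K)$, $K\in\Omega^*$, generate their direct product. This is normal in the Borel subgroup, so it is $Z(\bar U)$ or $\bar U$. A Cartan subgroup has at most two orbits on $Z(\bar U)^\#$, so it preserves no proper direct decomposition. Hence $\Omega^*=\{K\}$, and $\pi(K)=\bar U$ since $\pi(K)$ is complemented by $\pi(C)$. The Cartan subgroup normalizes $K$ and is triangular or monomial on $K/K_2$. This forces $|\bar U|=p$.

If $n=3$, then $|[R,K]|=p$. So there is one $M$, it is natural, and $L$ is a block. Let $n\ge4$. If some $[M,K]$ has a section $K_i/K_{i+2}$ whose centralizer is $Q$, then $R=Q\cap S^*$, as required. So by (T2) we may assume that every $M$ is natural, apart from at most one of dimension $3$ when $K$ is exceptional.

*We show that $|\Omega^*|\le2$.* Suppose $|\Omega^*|\ge2$. Then $R$ induces all inner automorphisms on $K$, so $K_2\le R'$. As $K$ is non-trivial on $R/\Phi(R)$, we get $[R,K]=K_1$, so $w=-1$ and $n\ge p-1$. Two conjugates of $K$ generate $LR$ modulo $R$, so $|[R,L]|\le|K_1|^2$. But $[R,L]$ contains $K_1$ for every $K\in\Omega^*$. So there are only two.

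Thus the square of a generator of a Cartan subgroup normalizes $K$. Put $\nu=\lambda^2$. The eigenvalues of this element on $K$ have the form $\nu^j$ with $|j|\le2$. The value $\nu^2$ occurs on $K/(K\cap R)$. It occurs in $K_2$ at most once, and then only if $K$ is exceptional.

On the factors $K_i/K_{i+1}$, $i\geq1$, omitting the last if $K$ is exceptional, the exponents form an arithmetic progression. Its difference is the exponent on $K/K_1$. If that were $0$, every term would be $2$, which is impossible. So $n\le7$, $K$ is not exceptional, and $\nu$ occurs at most once in $K_1$. Each $M$ contributes such an eigenvalue, on $[M,K]$. So there is just one $M$, and $L$ is a block. ∎

**Proposition 7.2.** *Let $\mathcal G$ be a proper subsystem of $\mathcal F$ on $S$ which contains $\mathcal F_S(G_R)$ for every admissible $R\ge A$. Then the group $G$ of Proposition 4.2 has block type.*

*Proof.* Suppose not, so that $S_P=S$. Put $\bar G=G/P$. We claim that each $K\in\Omega$ satisfies $K\le P$, or $n\geq 4$ and $K_1\le P\le Q_K$. If $\bar G$ has a component in characteristic $p$, this follows from Proposition 4.2(1) and Lemma 7.1.

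Otherwise let $K\not\le P$, so that $P\le N_S(K)$ by Lemma 5.3. By Lemma 2.1 and the Hall–Higman theorem, $\dim[M,K]\ge3$ for some chief factor $M$. Hence $n\ge4$ and $P\le Q_K$. By (T2) and (T4), elements of $K_1$ have minimal polynomial of degree at most $(p+3)/2$ on chief factors, so they centralize $F(\bar G)$. On a component it does not centralize, $K$ induces a group of order $p$, by Lemma 2.1. On a corresponding composition factor $M_0$, the element $x$ is uniserial on $[M_0,K]$ and no element of $K_1$ is. So the kernel is $K_1$. Thus $K_1$ centralizes $F^*(\bar G)$, and the claim holds.

By Proposition 5.2(1), $G$ normalizes $R=P\cap Q_0$. The group $C_S(R)$ lies in $Q_0$ and stabilizes $P\ge R\ge1$, so $R$ is admissible. It remains to show $A\le R$, for then $G\le G_R$ gives a contradiction.

Suppose $a\in A_i\setminus P$ with $a^p\in P$. By Proposition 6.2(1), $[R,a]\le\langle a^p\rangle$, and $a$ centralizes $P/R$. By the Baer–Suzuki theorem, $a$ and a conjugate $a^g$ induce $\mathrm{SL}_2(p)$ on $R/\Phi(R)=\tilde V\oplus\tilde C$. Here $\tilde V$ is natural and contains the non-trivial image of $a^p$, and $\tilde C$ is centralized.

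Modulo the preimage of $\tilde C$, the group $\langle a,a^g\rangle R$ is an extension of $\tilde V$ by a central extension of $\mathrm{SL}_2(p)$. The centralizer of an involution is a complement to $\tilde V$. As $a$ is quadratic on $\tilde V$, this complement contains $a^p$, a contradiction. ∎

## 8. The proofs of Theorem A and Corollary B

Assume that $\mathcal F$ is simple. We apply Proposition 7.2 three times. Each time we define a subsystem $\mathcal G$, suppose it is proper, and obtain $G$ with $O^p(G)=L^{(1)}\cdots L^{(k)}$. Write $L=L^{(1)}$, and let $E=VC$ be as in Lemma 4.1. The following remarks apply.

**(8.1)** The proper subgroup $N_G(PU^{(1)}\cdots U^{(k)})$ contains $S_P$ and $h$. So its fusion lies in $\mathcal G$, including the action of $h$ on $U(E\cap S_P)$.

**(8.2)** If $X\trianglelefteq S$ and $X\not\le P$, then $X\cap S_P$ contains an element which is linear on every $L^{(a)}$. In particular $Z_V\le X$.

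**(8.3)** Let $X\le S$. Suppose that, for each $a$, either $U^{(a)}\le X$ or $X\cap S_P$ centralizes $L^{(a)}$. Then $X\cap S_P$ is a Sylow subgroup of a group normalized by $O^p(G)$. So fusion by $O^p(G)$ preserves membership of $X$.

**Lemma 8.4.** $Y=1$.

*Proof.* Let $\mathcal G$ consist of the morphisms $\varphi$ on subgroups $D$ such that $(D\cap Y)\varphi=D\varphi\cap Y$, and such that $T\varphi=T$ whenever $T\le D$ or $T\le D\varphi$. By Corollary 6.3(1), Proposition 7.2 applies if $\mathcal G\neq\mathcal F$.

*Suppose $T\le P$.* Then $U$ centralizes $P'$, which contains every $K_2$, so $U\le Q_0$. By (8.1), $h$ normalizes $T$. If $T\cap V\not\le Z$, then Corollary 6.3(2) gives $Z_V\le T\cap Q_0'\le\Phi(P)\le C$, which is absurd. So $h$, and hence $L$, centralizes $T$. Now $U\le Z(T)Y$, and (8.1) gives $U=[U,h]\le Y$. By (8.3) the fusion of $G$ lies in $\mathcal G$, a contradiction.

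*Suppose $T\not\le P$.* Let $u\in T$ be as in (8.2), so that $Z_V\le T$. Any element of $G$ conjugating $u$ into $S_P$ lies in the subgroup of (8.1). So the condition on $T$ holds in $G$, and by (8.3) the group $Y\cap S_P$ does not centralize $L$. By (8.2) if $Y\not\le P$, and by (8.1) otherwise, $Z_V\le Y$. Thus $Z_V\le Z(H)$, and $\epsilon=0$ by Proposition 6.2(3).

By Lemma 5.4, $V$ normalizes every $H_i$. Write $u=\prod u_i$ with $u_i\in T_i$. Then $[V,u_i]\le Z(H_i)$. As $Z(H_i)$ is cyclic and $V$ has exponent $p$, in fact $[V,u_i]\le\Omega_1(Z(H_i))$. So $V$ centralizes $Z_V=[V,u]Z$, and $Z=1$. Our choice of $\epsilon$ now gives $q>p$.

Some $u_i$ lies outside $E$. It centralizes a subgroup of index $p$ in $V$, and so some $v\in V\setminus Z_V$. Let $X$ be the product of the groups $\{y\in T_j:[V,y]\le\Omega_1(Z(H_j))\}$. Then $C_X(v)$ is $E$-invariant, is not contained in $E$, and satisfies $[V,X,X]=1$. By Lemma 4.1(3) it contains a linear element. No linear element centralizes $v$, a contradiction.

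Hence $\mathcal G=\mathcal F$, and $Y$ is strongly closed. The threads centralize $Y$, so $Y=1$ by Lemma 4.3. ∎

**Lemma 8.5.** $m=1$.

*Proof.* Suppose $m\ge2$. Put $T_i^*=C_S(\prod_{j\ne i}H_j)\ge T_i$. As $Y=1$, these groups generate their direct product $T^*$. Write $T_I^*$ for the product over a set $I$ of indices. Let $\mathcal G$ consist of the morphisms $\varphi$ on subgroups $D$ for which there is a permutation $\sigma$ with
$$(D\cap T_I^*)\varphi=D\varphi\cap T^*_{I\sigma}\quad\text{for all }I.$$
By Corollary 6.3(1), Proposition 7.2 applies if $\mathcal G\ne\mathcal F$. If $T\le P$, the last proof gives $U\le Y=1$. So by (8.2) the set $\mathcal I=\{i:T_i^*\not\le E\}$ is non-empty. By Lemma 5.4, $V$ normalizes every $T_i^*$.

*We show that $E$ fixes each $i\in\mathcal I$.* Otherwise choose $E_1$ of index $p$ in $E$ containing the stabilizer of $i$, and $r\in C\setminus E_1$. Let $F\le\langle(T_i^*)^{E_1}\rangle$ be minimal among $E_1$-invariant subgroups not contained in $E$, and take $u_0\in F\setminus E$. Then $[u_0,E_1]\le E$. For $0\le a<p$, put $u_a=u_0^{r^a}$. These elements lie in different direct factors. For $v\in V$, put $y_a=[v,u_a]=y_0^{r^a}\in E$.

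The element $u=\prod u_a$ normalizes $E$, and hence $V$. Also $[v,u]=\prod y_a\in y_0^pE'\le C$. So $\prod y_a\in Z$ and $u\in E$. It follows that $y_0^p=1$ and $[y_0,u_0]=1$.

Now $u'=\prod u_a^a$ normalizes $E$, and in the same way $[v,u']=\prod y_a^a\in Z$. This element is centralized by $r$ and has one trivial component, so it is trivial. Hence $u_0$ centralizes $V$, a contradiction.

By Lemma 4.1(3), for each $i\in\mathcal I$ there is $u_i\in N_{T_i^*}(V)\setminus E$, and $[V,u_i]\le T_i^*$. If $Z\ne1$, then $Z\le T_i^*$. If $Z=1$, any two of the groups $[V,u_i]$ meet non-trivially, by Section 2. So $\mathcal I=\{i\}$. Then $U$ normalizes $T_i^*$, so we may take $u_i$ linear, and $Z_V\le T_i^*$.

Let $I$ be the set of the other indices. The group $T_I^*\le E$ centralizes $u_i$, so $T_I^*\le Z_VC$. Also $[T_I^*,V]\le Z\cap T_I^*=1$. Therefore $U$ centralizes $T_I^*$. By Corollary 6.3(3), $U\le T_i^*\times\prod_{j\in I}Z(T_j)$.

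By (8.1), $h$ preserves $T_i^*$ and $T_I^*$. So $[T_I^*\cap S_P,h]\le Z_V\cap T_I^*=1$, and $T_I^*\cap S_P$ centralizes $L$. Since $[V,P]\le T_i^*$, the $I$-components of elements of $V$ centralize $P$, and so lie in $P$. Hence $V=[V,h]\le T_i^*$. As $[U,P]\le V$, the same argument gives $U\le T_i^*$. By (8.3) the fusion of $G$ lies in $\mathcal G$, a contradiction.

So $\mathcal G=\mathcal F$, and $T^*$ is strongly closed. If $D$ is centric and radical, then $N_{Z(T^*)}(D)$ stabilizes $D\ge D\cap T^*\ge1$, so $Z(T^*)\le D$. Hence a morphism on $D$ determines $\sigma$ uniquely. We obtain a homomorphism to $\mathrm{Sym}(m)$ from the restriction of $\mathcal L$ to the overgroups of centric radical subgroups. Its kernel is a partial normal subgroup containing $T^*$.

Partial normal subgroups of a linking locality correspond bijectively to normal subsystems [CH, Theorem A]. So the homomorphism is trivial, and $T_2^*$ is strongly closed. But $H_1$ centralizes $T_2^*$, contrary to Lemma 4.3. ∎

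Fix $K\in\Omega$. By Corollary 6.3(3), we now have $C_S(T)=Z(T)$. If $n=3$, this gives $S=K$. So assume $n\ge4$. Put $T^+=TC_S(A)$ if $A$ is abelian, and $T^+=T=K$ otherwise.

**Lemma 8.6.** $S=T^+$.

*Proof.* Let $\mathcal G$ consist of the morphisms which induce the identity modulo $T^+\Phi(S)$. As $\mathfrak{foc}(\mathcal F)=S$, it suffices to show $\mathcal G=\mathcal F$. For a group of block type, (8.1) gives $U=[U,h]\le T^+\Phi(S)$, so its fusion lies in $\mathcal G$. By Proposition 7.2, we need only consider $G=G_R$ with $R\ge A$ admissible.

If $A\not\le K$, then (a)–(c) give $S=TQ_0$, and $Q_0$ acts on $A$ by power maps. So $G/HC_G(A)$ has a central Sylow subgroup, and the focal subgroup of $G$ lies in $T^+$.

Suppose $A\le K=T$. Then $G=HN_G(K)$ and $C_G(K)=Z(K)$. By [GP, Theorem 3.9], $N_G(K)=S(\langle t\rangle\times\Theta)$, where the $p'$-group $\Theta$ centralizes $K/K_1$. We must show $[S,\Theta]\le T^+$.

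If $\Theta\ne1$, then $K_1$ is abelian or extraspecial, by [GP, Lemma 3.11]. As $\Theta$ acts by scalars on $K_1/[K_1,K_1]$, we have $[S,\Theta]\le K_1C_S(K_1)$. This suffices if $K_1=A$ is abelian. If it is extraspecial, commutation with $x$ embeds $C_S(K_1)/Z(K)$ in $Z(K)$. So this quotient has weight $\epsilon+1\ne0$, and $C_S(K_1)\le K$. ∎

*Proof of Theorem A.* If $A$ is non-abelian, then $S=K$ has maximal class. So let $A$ be abelian, and put $A^+=C_S(A)$.

Suppose $\Omega=\{K\}$. Then $S=A^+\langle x\rangle$ and $C_{A^+}(x)=Z(T)$. We have $|A^+:Z(T)|\le|K_1|$ and $|A:Z(T)|\ge|K_2|$. So $|A^+:A|\le p$, and $A^+$ is abelian of index $p$ in $S$.

Otherwise (b) or (c) holds with $d\ge2p$. Then $A^+=Q_0$, and $W$ is normal of index prime to $p$ in $\mathrm{Aut}_{\mathcal F}(A^+)$. Let $\Sigma\in\mathrm{Syl}_p(\mathrm{Sym}(d))$.

In case (c), $A$ is the direct sum of $d$ cyclic groups of the same order $p^k$, the weight spaces of $D$. Lift $D$ to a $p'$-subgroup of $H$. Then $H=A\rtimes N_H(D)$ and $A^+=A\times C_{A^+}(D)$. The second factor centralizes $H$, so it is trivial. The stabilizer of a weight space in $J$ has no quotient of order $p$, so $S\cong C_{p^k}\wr\Sigma$. This is a Sylow subgroup of $\mathrm{PSL}_{2d}(q)$ when $(q+1)_p=p^k$.

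In case (b), $A^+$ embeds in $Z^1(W,A)$, so it is abelian. Let $p^k$ be the order of $a_{12}$. For $a\in A^+$, write $[a,(i\,j)]=f_a(i,j)a_{ij}$. Restriction to $\mathrm{Sym}(3)$ shows that $f_a$ is additive on roots. As $C_{A^+}(W)=1$, the map $a\mapsto f_a$ is a $W$-embedding of $A^+$ in
$$\mathrm{Hom}(\Lambda,\mathbb Z/p^k)\cong(\mathbb Z/p^k)^d/\text{constants},$$
and its image contains that of $\Lambda$.

Take $q$ with $(q-1)_p=p^k$. Then $A^+$ lies between the $p$-parts of the diagonal subgroups of $\mathrm{PSL}_d(q)$ and $\mathrm{PGL}_d(q)$. Symmetric groups have no cohomology with coefficients in $\mathbb Z/p^k$ in degrees $1$ to $3$. Shapiro's lemma and the long exact sequence therefore give $H^2(W,A^+)=0$. So $S\cong A^+\rtimes\Sigma$, and (3) holds. ∎

*Proof of Corollary B.* Let $E$ be the given subgroup. If $E\trianglelefteq S$, it has index $p$. Otherwise a second conjugate of $E$ lies in $N_S(E)$, so $|E:C_E(N_S(E))|=p$. By (Q), $E$ is a generalized pearl, and its block has $V$ abelian. Construct $K$ from this block, using Proposition 5.1. Any other member of $\Omega$ would be a non-abelian subgroup of $C_S(V)$, which is a conjugate of $E$. So $\Omega=\{K\}$, and the proof of Theorem A gives case (1) or (2). ∎
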